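\documentclass[a4paper,11pt]{amsproc}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{mydef}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\GH{\mathsf{H}}
\newcommand\Q{\mathsf{Q}}
\newcommand\PG{\mathsf{PG}}
\newcommand\W{\mathsf{W}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Lifting regular induced subgraphs of generalized polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(k,g)$ be the least order of a $k$-regular graph of girth $g$. Using regular induced subgraphs of generalized polygons, Bamberg, Bishnoi and Royle proved that
\[c(q,12)\le 2(q^5-3q^3)\]
for every prime power $q$, and that $c(q,8)\le 2(q^3-q\sqrt q-q)$ when $q$ is also a square. Their proof of the first bound rests on a case analysis of the $4$-dimensional sections of the split Cayley hexagon. We derive both bounds from one short argument, which lifts a subgraph from a projective plane to a quadrangle, and from the quadrangle to the hexagon. For square $q$ the same argument gives
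\[c(q,12)\le 2(q^5-q^3\sqrt q-2q^3),\]
which solves, for these $q$, an open problem of the same authors. We also include a direct proof of their eigenvalue bound on regular induced subgraphs, and correct its statement for hexagons.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{cage problem} is to find $c(k,g)$, the least number of vertices of a $k$-regular graph of girth $g$. When $q$ is a prime power and $n\in\{3,4,6\}$, the incidence graph of a generalized $n$-gon of order $q$ attains $c(q+1,2n)$. Few other values are known, and most work on the problem goes into upper bounds; see the survey \cite{EJ}.

One source of upper bounds, going back to Brown \cite{Brown}, is to delete vertices from a generalized polygon so that what remains is still regular. G\'acs and H\'eger \cite{GH} call the deleted set a \emph{$t$-good structure} if the degree drops by $t$. They studied these structures in projective planes, and their constructions in hexagons give $c(q,12)\le 2(q^5-q^3)$. For quadrangles, Beukemann and Metsch \cite{BM} obtained $c(q,8)\le 2(q^3-2q)$ for odd $q$ and $c(q,8)\le 2(q^3-3q-2)$ for even $q\ge 4$.

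Bamberg, Bishnoi and Royle \cite{BBR} then bounded the size of a $t$-good structure from above, and gave constructions which show that
\begin{align}
c(q,8)&\le 2(q^3-q\sqrt q-q) &&\text{for every square prime power $q$,}\label{eq:8}\\
c(q,12)&\le 2(q^5-3q^3) &&\text{for every prime power $q$.}\label{eq:12}
\end{align}
For \eqref{eq:8} they lift a Baer subplane to the symplectic quadrangle $\W(3,q)$. For \eqref{eq:12} they use a different and much longer method. A $1$-good structure in the split Cayley hexagon $\GH(q)$ is attached to a $4$-space $S$ of $\PG(6,q)$ and a point $A\in S$. Its size is found by sorting the $4$-spaces into six types and then treating the possible positions of $A$ \cite[Lemmas 5.2--5.5]{BBR}. We know of no other proof of \eqref{eq:12} in the literature.

In this paper we show that the second method can be dispensed with. The lines through a point form a plane pencil in $\GH(q)$, just as they do in $\W(3,q)$, and this is all that lifting requires. Say that a regular subgraph has \emph{size} $N$ if it has $N$ points and $N$ lines. In Section \ref{sec:lift} we prove that a $q$-regular induced subgraph of size $N$ in $\PG(2,q)$ lifts to one of size $q(N-1)$ in $\W(3,q)$, and that one of size $N$ in $\W(3,q)$ lifts to one of size $q^2(N-q)$ in $\GH(q)$. The bound \eqref{eq:12} is then the computation
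\[
q^2-1\ \longmapsto\ q^3-2q\ \longmapsto\ q^5-3q^3 .
\]
If we start instead from the complement of a Baer subplane, the first step gives \eqref{eq:8} and the second gives
\[
c(q,12)\le 2(q^5-q^3\sqrt q-2q^3)\qquad\text{for every square prime power $q$.}
\]
The paper \cite{BBR} closes by asking for $1$-good structures of size $q^4+\omega(q^3)$ in $\GH(q)$, and this provides them for square $q$. These constructions are in Section \ref{sec:const}.

The lift from the plane to the quadrangle is the construction of \cite[Theorem 4.1]{BBR}, which we prove again together with its analogue for hexagons. It is also well known that a quadrangle can be derived at a point of $\GH(q)$; see Van Maldeghem and Bloemen \cite{VMB}. Covering maps between graphs such as the affine parts of these polygons are studied by Lazebnik and Woldar \cite{LW}. What appears to be new is the lift of regular subgraphs from the quadrangle to the hexagon, and the bounds that it yields.

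Section \ref{sec:bounds}, on which the constructions do not depend, proves the upper bound on $t$-good structures \cite[Theorem 3.3]{BBR} from first principles. The argument there is a standard one and we claim no novelty for it. For hexagons, the bound in the arXiv version of \cite{BBR} has a factor $q^2+1$ where it should have $q^2+q+1$. We prove the corrected bound and show that the uncorrected one fails in $\GH(3)$. We do not revisit the computer classifications of \cite{BBR}, or its list of smaller $1$-good structures in $\GH(q)$.

\section{Preliminaries}
\label{sec:prelim}

A \emph{generalized $n$-gon of order $q$} is a point-line geometry whose incidence graph is $(q+1)$-regular, with diameter $n$ and girth $2n$. It has $1+q+\dots+q^{n-1}$ points and equally many lines. We always take $q\ge2$ and $n\in\{3,4,6\}$. By a \emph{subgraph} of the polygon we mean a non-empty induced subgraph of its incidence graph. A regular subgraph of positive degree has as many points as lines, and this number is its \emph{size}.

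\begin{mydef}
For $1\le t\le q$, a \emph{$t$-good structure} is the set of points and lines outside a $(q+1-t)$-regular subgraph. Its \emph{size} is the number of its points.
\end{mydef}

The girth of a $q$-regular subgraph is at least $2n$, and $c(k,g)$ is increasing in $g$ (see \cite[Theorem 1]{FHR}; for $k=2$ this is trivial). So a $q$-regular subgraph of size $N$ shows that $c(q,2n)\le 2N$.

Let $q$ be a prime power. We need the following textbook descriptions of three polygons of order $q$; see \cite[Chapter 3]{PT} and \cite[Sections 2.3 and 2.4]{VM}.

\begin{enumerate}[P1.]
\item The quadrangle $\W(3,q)$ consists of the points of $\PG(3,q)$ and the totally isotropic lines of a symplectic polarity $\perp$. Its lines through a point $X$ are the lines through $X$ in the plane $\pi_X:=X^\perp$.
\item The quadrangle $\Q(4,q)$ consists of the points and lines on a non-singular quadric of $\PG(4,q)$. It is the dual of $\W(3,q)$, so the two have isomorphic incidence graphs. Its automorphism group is transitive on lines.
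\item The hexagon $\GH(q)$ consists of all points and certain lines on the non-singular quadric $\Q(6,q)$ of $\PG(6,q)$. Its lines through a point $X$ are the lines through $X$ in a totally singular plane $\pi_X$.
\end{enumerate}

For a point $P$ of $\Q(6,q)$, we write $P^\perp$ for the tangent hyperplane at $P$. It contains every totally singular subspace through $P$. The largest totally singular subspaces are planes, and the totally singular lines and planes through $P$ form the points and lines of a copy of $\Q(4,q)$.

In both $\W(3,q)$ and $\GH(q)$, the plane $\pi_X$ consists of $X$ and the points collinear with $X$ in the polygon. Thus $Y\in\pi_X$ if and only if $X\in\pi_Y$. Also, distinct collinear points $X,Y$ have $\pi_X\ne\pi_Y$, since the polygon contains no triangles.

\section{Bounds on regular induced subgraphs}
\label{sec:bounds}

Fix a generalized $n$-gon of order $q$, and let $M$ be the adjacency matrix of its incidence graph. Put $\lambda=\sqrt q$, $\sqrt{2q}$ or $\sqrt{3q}$ according as $n=3$, $4$ or $6$. The following lemma is classical \cite{FH}.

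\begin{lem}
\label{lem:eig}
If a real vector $x$ sums to zero both on the points and on the lines, then $|x^{\mathsf T}Mx|\le\lambda\, x^{\mathsf T}x$.
\end{lem}

\begin{proof}
Let $B_i$ be the $0$--$1$ matrix that records the pairs of vertices at distance $i,i-2,i-4,\dots$. Then $B_0=I$ and $B_1=M$, and since the girth is $2n$, we have $MB_i=B_{i+1}+qB_{i-1}$ for $1\le i\le n-2$. Hence
\[
B_2=M^2-qI,\qquad B_3=M(M^2-2qI),\qquad B_5=M(M^2-qI)(M^2-3qI),
\]
as far as the index is less than $n$. Since the diameter is $n$, each row of $B_{n-1}$ is the characteristic vector of all points or of all lines. So $B_{n-1}$ annihilates the $M$-invariant space of vectors $x$ as in the statement, and the eigenvalues of $M$ on this space lie in $[-\lambda,\lambda]$.
\end{proof}

\begin{thm}
\label{thm:bound}
A $t$-good structure in a generalized $n$-gon of order $q$ has size at most
\[
\begin{cases}
t(q+\sqrt q+1), & \text{if } n=3;\\
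t(q+1)(q+\sqrt{2q}+1), & \text{if } n=4;\\
t(q+1)(q^2+q+1)(q+\sqrt{3q}+1), & \text{if } n=6.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $D$ be the set of vertices outside the structure. It contains the same proportion $\alpha$ of the points as of the lines. Let $x$ equal $1-\alpha$ on $D$ and $-\alpha$ elsewhere, so that $x^{\mathsf T}x=(1-\alpha)|D|$. Exactly $t|D|$ edges leave $D$, and so by Lemma \ref{lem:eig},
\[
t|D|=\sum_{\text{edges }uv}(x_u-x_v)^2=(q+1)x^{\mathsf T}x-x^{\mathsf T}Mx\ge(q+1-\lambda)(1-\alpha)|D|.
\]
The size of the structure is therefore at most $t(1+q+\dots+q^{n-1})/(q+1-\lambda)$. This is the stated bound, because $(q+1-\lambda)(q+1+\lambda)$ equals $q^2+q+1$, $q^2+1$ and $q^2-q+1$ in the three cases.
\end{proof}

This is the usual Rayleigh quotient estimate for an edge cut, as in \cite{AM}. Applied to any regular bipartite graph, with both signs of $x^{\mathsf T}Mx$, it gives the two inequalities of \cite[Theorem 3.2]{BBR}, which are credited there to Haemers \cite{Haemers}.

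\begin{rem}
\label{rem:counter}
The factor $q^2+q+1$ cannot be replaced by $q^2+1$, as it is in \cite[Theorem 3.3]{BBR} through a slip in factorising $q^4+q^2+1$. For $q=3$ and $t=1$ that bound would be $280$, whereas $\GH(3)$ has a $1$-good structure of size $283$. The example comes from the known fact that the part of $\GH(3)$ opposite a flag is disconnected (see \cite{Brouwer}), and it can be checked as follows.

In the standard model \cite[Section 2.4.13]{VM} (see also \cite[Appendix A]{HIV}), the quadric is $X_0X_4+X_1X_5+X_2X_6=X_3^2$. The Grassmann coordinates of a line of $\GH(3)$ satisfy $p_{12}=p_{34}$, $p_{23}=p_{45}$ and $p_{13}=p_{64}$. So if such a line joins $x$ and $y$, where $x_4=1$ and $y_4=0$, then
\[
y_3=x_2y_1-x_1y_2,\qquad y_5=x_2y_3-x_3y_2,\qquad y_6=x_3y_1-x_1y_3,
\]
and $y_0$ is determined by $y\in x^\perp$. The four lines through $x$ therefore correspond to the four ratios $(y_1:y_2)$, and exactly three of them miss the subspace $X_2=X_4=0$. For these three we may take $y_2=1$. Then $F(x)=x_5+x_2x_3+(x_2^2-1)x_1$ satisfies
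\[
F(x+sy)-F(x)=y_1\bigl((x_2+s)^3-x_2^3-s\bigr)=0\qquad\text{for all }s\in\mathbb F_3.
\]
Thus the $81$ points with $x_4=1$ and $F(x)=0$, together with the lines through them that miss $X_2=X_4=0$, induce a $3$-regular subgraph. Its complement has size $364-81=283$.
\end{rem}

\section{Lifting regular induced subgraphs}
\label{sec:lift}

Let $\Gamma$ be $\W(3,q)$ or $\GH(q)$, and fix a point $P$ of $\Gamma$. We define a smaller polygon $\Delta$ of order $q$. For each line $U$ of $\Gamma$ and each plane $U=\pi_X$, provided that $U\not\subseteq P^\perp$, we also define an element $U'$ of $\Delta$.
\begin{itemize}
\item If $\Gamma=\W(3,q)$, then $\Delta\cong\PG(2,q)$ is the plane $P^\perp$, and $U'=U\cap P^\perp$.
\item If $\Gamma=\GH(q)$, then $\Delta\cong\Q(4,q)$ is formed by the totally singular lines and planes through $P$, and $U'=\langle P,\,U\cap P^\perp\rangle$. Here $P\notin U$, as $U$ is totally singular and not contained in $P^\perp$.
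\end{itemize}
Call a line of $\Gamma$ \emph{far} if it is not contained in $P^\perp$. If $X$ is a point on a far line $\ell$, then $\ell'$ is a point of $\Delta$, and $\pi_X'$ is a line of $\Delta$ through $\ell'$.

\begin{lem}
\label{lem:local}
Let $\ell$ be a far line, and let $X$ be a point of $\ell$.
\begin{enumerate}[$(a)$]
\item The map $Y\mapsto\pi_Y'$ is a bijection from the points of $\ell$ to the lines of $\Delta$ through $\ell'$.
\item If $X\notin P^\perp$, then all lines of $\Gamma$ through $X$ are far, and $m\mapsto m'$ maps them bijectively to the points of $\Delta$ on $\pi_X'$.
\item If $X\in P^\perp$, then exactly $q$ lines $m$ of $\Gamma$ through $X$ are far, and each has $m'=\ell'$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Both sets have $q+1$ elements, and distinct points of $\ell$ have distinct planes. So it suffices to recover $\pi_Y$ from $\pi_Y'$. Fix a point $R$ of $\ell$ outside $P^\perp$. Then $\pi_Y$ is spanned by $R$ and the line $\pi_Y\cap P^\perp$. In $\W(3,q)$ this line is $\pi_Y'$. In $\GH(q)$ it is $\pi_Y'\cap R^\perp$, because $R^\perp$ contains $\pi_Y$ but not the point $P$ of the plane $\pi_Y'$.

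$(b)$, $(c)$ Consider the line $\pi_X\cap P^\perp$ in the plane $\pi_X$. If $X$ is not on it, then the lines of the pencil at $X$ meet it in its $q+1$ points, one each. If $X$ is on it, then it belongs to the pencil, and the other $q$ lines of the pencil meet $P^\perp$ only in $X$.
\end{proof}

\begin{thm}
\label{thm:lift}
If $\Delta$ has a $q$-regular subgraph of size $N$, then $\Gamma$ has a $q$-regular subgraph of size
\[
\begin{cases}
q(N-1), & \text{if }\Gamma=\W(3,q);\\
q^2(N-q), & \text{if }\Gamma=\GH(q).
\end{cases}
\]
\end{thm}

\begin{proof}
Let $D$ be the given subgraph. After applying an automorphism of $\Delta$, we may assume that $D$ contains the point $P$ of $\Delta$ in the first case, and the line $\pi_P$ of $\Delta$ in the second. Define
\begin{align*}
\mathcal L&=\{\ell : \ell\text{ is a far line and }\ell'\in D\},\\
\mathcal P&=\{X : X\text{ is a point on a line of }\mathcal L\text{ and }\pi_X'\in D\}.
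\end{align*}
By Lemma \ref{lem:local}$(a)$, each line of $\mathcal L$ contains exactly $q$ points of $\mathcal P$. Each point of $\mathcal P$ lies on exactly $q$ lines of $\mathcal L$, by $(b)$ if it is outside $P^\perp$ and by $(c)$ if it is inside. So $\mathcal P\cup\mathcal L$ induces a $q$-regular graph, and it remains to count $\mathcal L$.

Every far line meets $P^\perp$ in one point. By $(c)$, a point $X$ of $\Gamma$ in $P^\perp$ lies on $q$ far lines, unless $\pi_X\subseteq P^\perp$, when it lies on none.

In $\W(3,q)$ the exception is $X=P$. Each of the other $N-1$ points of $D$ contributes $q$ lines to $\mathcal L$.

In $\GH(q)$ there are no totally singular $3$-spaces, so $\pi_X\subseteq P^\perp$ holds exactly when $P\in\pi_X$, that is, when $X\in\pi_P$. The $N$ points of $D$ are totally singular lines through $P$, and exactly $q$ of them lie in $\pi_P$, since $\pi_P\in D$. These contribute nothing to $\mathcal L$. Each of the other $N-q$ has $q$ points outside $\pi_P$, and so contributes $q^2$ lines.
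\end{proof}

\section{Constructions in quadrangles and hexagons}
\label{sec:const}

We now apply Theorem \ref{thm:lift} to two familiar subgraphs of $\PG(2,q)$, both of which can be found in \cite{GH}.

\begin{thm}
\label{thm:main}
For every prime power $q$ we have
\[c(q,12)\le 2(q^5-3q^3).\]
If $q$ is a square, then
\[c(q,8)\le 2(q^3-q\sqrt q-q)\qquad\text{and}\qquad c(q,12)\le 2(q^5-q^3\sqrt q-2q^3).\]
Each bound is twice the size of a $q$-regular induced subgraph of $\W(3,q)$ or $\GH(q)$.
\end{thm}

\begin{proof}
Take a point $A$ and a line $m$ of $\PG(2,q)$ with $A\notin m$, and delete $A$, $m$, the lines through $A$ and the points on $m$. A remaining point $X$ loses only the line $AX$, and dually. This leaves a $q$-regular subgraph of size $q^2-1$.

For square $q$, delete instead the points and lines of a Baer subplane. Every other point lies on exactly one line of the subplane, and dually. This leaves a $q$-regular subgraph of size $q^2-\sqrt q$.

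Lift each subgraph to $\W(3,q)$ by Theorem \ref{thm:lift}, regard the result as a subgraph of $\Q(4,q)$ by P2, and lift again to $\GH(q)$. The sizes are as follows.
\[
\begin{array}{lll}
\toprule
\PG(2,q) & \W(3,q) & \GH(q)\\
\midrule
q^2-1 & q^3-2q & q^5-3q^3\\
q^2-\sqrt q\qquad & q^3-q\sqrt q-q\qquad & q^5-q^3\sqrt q-2q^3\\
\bottomrule
\end{array}
\]
The bounds on $c(q,8)$ and $c(q,12)$ follow as in Section \ref{sec:prelim}.
\end{proof}

\begin{rem}
For even $q\ge4$, Beukemann and Metsch \cite{BM} construct a $q$-regular subgraph of $\Q(4,q)$ of size $q^3-3q-2$. Lifting it gives $c(q,12)\le 2(q^5-4q^3-2q^2)$, which again improves on \eqref{eq:12}.
\end{rem}

\begin{rem}
The length of the proof of \eqref{eq:12} in \cite{BBR} comes from counting, not from regularity. Given a $4$-space $S$ and a point $A$, the structure of \cite[Theorem 5.1]{BBR} consists of the lines that lie in $A^\perp$ or meet $S$, and the points that lie in $A^\perp$ or have all their lines meeting $S$. Any other line has one point in $A^\perp$ and no point of the second kind. Any other point $X$ is on no line of $A^\perp$, and $\pi_X\cap S$ is a single point different from $X$, so exactly one line through $X$ meets $S$. Hence the structure is $1$-good. The advantage of lifting is that the size comes with the construction.
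\end{rem}

\section{Concluding remarks}

For square $q$, Theorem \ref{thm:main} gives a $1$-good structure in $\GH(q)$ of size
\[
q^4+q^3\sqrt q+3q^3+q^2+q+1,
\]
while Theorem \ref{thm:bound} allows at most $q^4+\sqrt3\,q^3\sqrt q+O(q^3)$. So the largest $1$-good structure in $\GH(q)$ has size $q^4+\Theta(q^{7/2})$ for these $q$, and only the constant in the second term is undetermined.

For non-square $q$ we have not solved the problem posed in \cite{BBR}. By Theorem \ref{thm:lift}, it would be enough to solve its analogue for quadrangles.

\begin{quote}
\textbf{Open problem}: Does $\Q(4,q)$ have $1$-good structures of size $q^2+\omega(q)$ as $q$ runs through the non-square prime powers?
\end{quote}

\end{document}
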